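\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\tens}{\otimes}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mk}{\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qed}{\hfill \vrule height6pt width6pt depth0pt}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][]{\noindent {\it Proof #1} : }{\hbox{~}\qed\smallskip}

\title{A counterexample to Talagrand's inequality\\ for quantum Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

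\maketitle

\begin{abstract}
We show that Talagrand's influence inequality fails for quantum Boolean functions on $n$ qubits, by a factor whose exact order is $\sqrt{\log n}$. We also determine, up to a universal constant, all the sequences that dominate the influences of a balanced quantum Boolean function.
\end{abstract}

Influences of variables are a basic tool for functions on the discrete cube, with uses in percolation, random graphs and complexity theory. By the theorem of Kahn, Kalai and Linial \cite{KKL}, a balanced function $f:\{-1,1\}^n\to\{-1,1\}$ has a variable with influence at least $c\log n/n$. Talagrand \cite{T} found the stronger inequality
\begin{equation}\label{tal}
\Var(f)\leq C\sum_{j=1}^n \frac{\Inf_j(f)}{\log (e/\Inf_j(f))},
\end{equation}
which is essentially the only obstruction to making all the influences small \cite{KLSSS}. Montanaro and Osborne \cite{MO} carried these notions over to matrix algebras, where Boolean functions become symmetries. They conjectured that the Kahn-Kalai-Linial theorem remains true, and this was recently proved by Jiao, Lin, Luo and Zhou \cite{JLLZ2}. As for (\ref{tal}), Rouz\'e, Wirth and Zhang \cite{RWZ} established its analogue for $L_p$-influences, $1\leq p<2$, with a constant of order $1/(2-p)$ (see also \cite{BGX,JLLZ1,CLi}). As far as we know, the case $p=2$, which is (\ref{tal}) itself, has remained open for quantum Boolean functions. We prove that it is false and find the optimal inequality to put in its place. The examples come from the fermionic symmetry that Ricard \cite{R} used to dilate real Schur multipliers.

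\mk

We work in $\M_2^{\tens n}$, with its normalized trace $\tau$ and the associated norms $\|\cdot\|_p$. The $n$ factors are called qubits, and $y^{(j)}$ is the copy of $y\in\M_2$ on the qubit $j$. The Pauli matrices are $\sigma_0=1,\sigma_1,\sigma_2,\sigma_3$, with $\sigma_3$ diagonal. Their tensor products, called strings, form an orthonormal basis of $L_2$. Let $\partial_j$ be the orthogonal projection onto the span of the strings whose $j$-th letter is not $\sigma_0$. Thus $\Id-\partial_j$ is the conditional expectation that traces out the qubit $j$. Logarithms are natural, and $C$ stands for universal constants that may vary from line to line.

\begin{defi}
A quantum Boolean function is a symmetry $f\in \M_2^{\tens n}$, that is $f=f^*$ and $f^2=1$. It is balanced if $\tau(f)=0$. The influences and the variance of any $f\in\M_2^{\tens n}$ are
$$\Inf_j(f)=\|\partial_j f\|_2^2,\qquad \Var(f)=\|f-\tau(f)\|_2^2.$$
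\end{defi}

Expanding on strings gives $\Inf_j(f)\leq \Var(f)\leq\sum_k \Inf_k(f)$.

Suppose that $f$ is diagonal on a set $B$ of qubits, and write $f=\sum_x e_{x,x}\tens F(x)$, where $x$ runs over $\{-1,1\}^B$. Let $x^j$ be $x$ with its $j$-th sign changed. Then, for $x$ uniformly distributed,
\begin{equation}\label{diag}
\Inf_j(f)=\tfrac14\,\E\|F(x)-F(x^j)\|_2^2\quad (j\in B),\qquad
\Inf_j(f)=\E\,\Inf_j(F(x))\quad (j\notin B).
\end{equation}

In the commutative case, $\partial_jf$ has values in $\{-1,0,1\}$. A small influence then forces a small support, and hypercontractivity gives (\ref{tal}). For matrices, the same argument only gains $\log(\|\partial_jf\|_2/\|\partial_jf\|_1)$ \cite{MO}, and this quantity can stay bounded, because the set of symmetries contains Euclidean spheres. Indeed, let $\gamma_1,\dots,\gamma_r$ be anticommuting symmetries and put $\omega(v)=\sum v_i\gamma_i$ for $v\in\R^r$. Then $\omega(v)^2=|v|^2$. So for any family of unit vectors $v_x$,
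\begin{equation}\label{d}
d=\sum_x e_{x,x}\tens\omega(v_x)
\end{equation}
is a symmetry. In \cite{R}, the map $y\mapsto dyd$ dilates the Schur multiplier $(\la v_x,v_{x'}\ra)$. We read (\ref{d}) as a Boolean function that depends on $x$ as smoothly as $v_x$ does.

Such sums of anticommuting symmetries go back to Tsirelson's work on Bell inequalities \cite{Ts}, and they are already studied as Boolean functions in \cite{MO}. Jiao, Luo and Zhou observed that they violate the Kahn-Kalai-Linial inequality for the derivations of the CAR algebra (see the introduction of \cite{JLLZ1}). On qubits, anticommuting strings must overlap, so a fixed sum of them has an influential qubit \cite{MO}. The remedy is to let the $\gamma_i$ in use move with $x$. This rules out any gain over $\Var(f)\leq\sum\Inf_j(f)$ of the type (\ref{tal}).

\begin{prop}\label{first}
Let $\psi:[0,1]\to\R_+$ be nondecreasing with $\lim_{t\to0}\psi(t)=0$. There are balanced quantum Boolean functions $f$ for which $\sum_j\Inf_j(f)\,\psi(\Inf_j(f))$ is arbitrarily small.
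\end{prop}

\begin{pf}
Fix $N\geq3$. On $N+1$ qubits labelled $0,\dots,N$, set
$$\gamma_{2k}=\sigma_3^{(k)},\qquad \gamma_{2k+1}=\sigma_1^{(k)}\sigma_1^{(k+1)}.$$
Consecutive terms of $\gamma_0,\dots,\gamma_{2N}$ anticommute. Hence
$$c(l+u)=\cos(\pi u/2)\,\gamma_l+\sin(\pi u/2)\,\gamma_{l+1},\qquad l=0,\dots,2N-1,\quad u\in[0,1],$$
is a $\pi/2$-Lipschitz path of symmetries of trace $0$. Moreover $c(t)$ acts trivially on the qubit $k$ unless $|t-2k|<2$.

Let $G$ be the standard Gaussian distribution function. On $m$ new qubits, put
$$t(x)=2N\,G\Big(\frac{x_1+\dots+x_m}{\sqrt m}\Big),\qquad f=\sum_x e_{x,x}\tens c(t(x)).$$
Then $f$ is a balanced quantum Boolean function. As $|t(x)-t(x^j)|\leq 2N/\sqrt m$, each new qubit has influence at most $3N^2/m$ by (\ref{diag}). When $m\to\infty$, the law of $t(x)$ tends to the uniform one on $[0,2N]$. So for large $m$, each of the other qubits has influence at most $3/N$. The sum in the statement is then at most
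$$6\,\psi(3/N)+3N^2\,\psi(3N^2/m).$$
Choose first $N$ and then $m$ large.
\end{pf}

We turn to the inequality that does hold. For $\eps\in\R_+^n$ with nonincreasing rearrangement $\eps^*$, let
$$\Phi(\eps)=\min_{0\leq N\leq n}\Big(\sum_{j\leq N}\eps_j^*+\frac1{\log(N+2)}\sum_{j>N}\eps_j^*\Big).$$
This functional is monotone and positively homogeneous.

\begin{thm}\label{main}
There is a universal constant $C$ such that:

{\rm (i)} Every quantum Boolean function $f$ on $n$ qubits satisfies
$$\Var(f)\leq C\,\Phi\big(\Inf_1(f),\dots,\Inf_n(f)\big).$$

{\rm (ii)} If $\eps\in\R_+^n$ and $\Phi(\eps)\geq1$, there is a balanced quantum Boolean function $f$ on $n$ qubits with $\Inf_j(f)\leq C\eps_j$ for all $j$.
\end{thm}

So, up to constants, there is a single constraint on the influences of a balanced function. If $N$ qubits are needed to collect a constant amount of influence, then the total influence is at least $\log N$. Unlike in (\ref{tal}), it does not matter how thinly the remaining influence is spread.

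Taking $N=\lfloor\sqrt n\rfloor$ in (i) gives back $\max_j\Inf_j(f)\geq c\,\Var(f)\log n/n$. This consequence is the theorem of \cite{JLLZ2}, and we claim no novelty for it.

We begin with (ii). The example above spends a total influence of order $N^2$ to choose among $N$ qubits, and we must lower this to $\log N$. The model is the tribes function of Ben-Or and Linial \cite{BL}. It relies on rare events that are intersections of coordinate conditions, and we need a smooth substitute for them.

\begin{lem}\label{rare}
Let $0<p\leq 1$ and let $(b_j)_{j\in B}$ be a finite family in $[0,1]$ with $\sum b_j\geq5\log(3/p)$. There is $\theta:\{-1,1\}^B\to[0,\pi/2]$ such that
$$\E\sin^4\theta=p,\qquad \E\sin^2\theta\leq Cp,\qquad \E|\theta(x)-\theta(x^j)|^2\leq Cp\,b_j\quad(j\in B).$$
\end{lem}

\begin{pf}
For a parameter $\lambda\in[0,1]$, put $t_j=\lambda\sqrt{b_j}$ and
$$Y=\sum_j t_j(x_j-\tanh t_j),\qquad w=\min(1,e^Y),\qquad \theta=\frac\pi2\, w.$$
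Note that $w\leq\sin\theta\leq\pi w/2$. Let $H=\sum_j(t_j\tanh t_j-\log\cosh t_j)$. The measure $\nu$ with density $e^{H+Y}$ is a product probability, under which $x_j$ has mean $\tanh t_j$. Thus, under $\nu$, $Y$ is a sum of independent centered variables bounded by $2$. Call $v$ its variance. We have
$$\E w^2=e^{-H}\,\E_\nu e^{-|Y|},\qquad \E w^4\geq e^{-H}\,\E_\nu e^{-3|Y|}.$$

We claim that $\E w^2\leq C\,\E w^4$. If $v\leq100$, Jensen's inequality gives $\E_\nu e^{-3|Y|}\geq e^{-30}$, which is enough. If $v>100$, we use the Berry-Esseen theorem, which holds with constant $1$ \cite{vB}. It says that the distribution function of $Y$ is within $2/\sqrt v$ of that of a centered Gaussian variable of variance $v$. Hence $Y$ falls in any given interval of length $1$ with probability at most $5/\sqrt v$, and in $[-10,10]$ with probability at least $0.8/\sqrt v$. So $\E_\nu e^{-|Y|}\leq16/\sqrt v$ and $\E_\nu e^{-3|Y|}\geq 0.8\,e^{-30}/\sqrt v$, which proves the claim.

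The quantity $\E\sin^4\theta$ is continuous in $\lambda$ and equals $1$ at $\lambda=0$. On $[0,1]$,
$$t\tanh t-\log\cosh t=\int_0^t \frac{s\,ds}{\cosh^2s}\geq \frac{t^2}5.$$
So at $\lambda=1$ we have $H\geq\log(3/p)$ and $\E\sin^4\theta\leq(\pi/2)^2e^{-H}<p$. Fix $\lambda$ with $\E\sin^4\theta=p$. By the claim, $\E w^2\leq Cp$, which gives the second estimate. Changing $x_j$ moves $\log w$ by at most $2t_j$, so $|w(x)-w(x^j)|\leq2t_j\max(w(x),w(x^j))$. This gives the third one.
\end{pf}

\begin{pf}[of Theorem \ref{main} (ii)]
By homogeneity, we may assume that $\Phi(\eps)\geq20$, and also that $\eps$ is nonincreasing. If $\eps_1\geq1$, take $f=\sigma_3^{(1)}$. From now on, $\eps_1<1$.

We first share out the qubits. Put $\mu_k=\eps_{2k}$. Since $20\leq\sum\eps_j\leq1+2\sum\mu_k$, there is a least $N$ with $\mu_1+\dots+\mu_N\geq1$. This sum is less than $2$ and $\mu_N>0$. Hence $\sum_{j\leq2N}\eps_j\leq5$, and the definition of $\Phi$ yields
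$$\sum_{j>2N}\eps_j\geq15\log(2N+2)\geq\sum_{k\leq N}\mu_k\,(5\log(3N)+1).$$
We have $\eps_j\leq\mu_k$ for $j>2N$ and $k\leq N$. A greedy choice therefore gives disjoint sets $B_1,\dots,B_{N-1}\subset\{2N+1,\dots,n\}$ with
$$\sum_{j\in B_k}\eps_j\geq5\mu_k\log(3N).$$
Let $R_k=\mu_k+\dots+\mu_N$ and $p_k=\mu_k/R_k$. Then $p_k\geq1/N$, $p_N=1$ and
\begin{equation}\label{surv}
\prod_{k<l}(1-p_k)=\frac{R_l}{R_1}\leq R_l\qquad(1\leq l\leq N).
\end{equation}
For $k<N$, let $\theta_k$ be given by Lemma \ref{rare} on $B_k$, with $p=p_k$ and $b_j=\eps_j/\mu_k$. Set $A_k=\{2k-1,2k\}\cup B_k$ for $k<N$, and $A_N=\{2N\}$.

By downward induction, we define unital $*$-representations $\pi_k$ of $\M_2$ on the qubits of $A_k\cup\dots\cup A_N$. Start with $\pi_N(y)=y^{(2N)}$. Given $\pi_{k+1}$, write $z_a=\pi_{k+1}(\sigma_a)$ and let
$$S=\frac12\sum_{a=0}^3 z_a\,\sigma_a^{(2k)}.$$
This is the flip between two commuting copies of $\M_2$, so it is a symmetry and $Sz_aS=\sigma_a^{(2k)}$. The symmetries $\gamma_1=\sigma_3^{(2k-1)}$ and $\gamma_2=\sigma_1^{(2k-1)}S$ anticommute. As in (\ref{d}), put
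$$d_k=\sum_{x\in\{-1,1\}^{B_k}}e_{x,x}\tens\big(\cos\theta_k(x)\,\gamma_1+\sin\theta_k(x)\,\gamma_2\big),\qquad \pi_k(y)=d_k\,\pi_{k+1}(y)\,d_k.$$
Thus $\pi_k(y)$ is $\pi_{k+1}(y)$ where $\theta_k=0$, and it is $y^{(2k)}$ where $\theta_k=\pi/2$. The function we want is $f=\pi_1(\sigma_3)$. It is a symmetry, and it is balanced because it anticommutes with the symmetry $\pi_1(\sigma_1)$.

Let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$. From $\sigma_3\sigma_1=i\sigma_2$ and $z_aS-Sz_a=i(z_c\sigma_b^{(2k)}-z_b\sigma_c^{(2k)})$, we get
\begin{equation}\label{step}
\pi_k(\sigma_a)=\cos^2\theta_k\;z_a+\sin^2\theta_k\;\sigma_a^{(2k)}+\sin\theta_k\cos\theta_k\;\sigma_2^{(2k-1)}\big(z_b\sigma_c^{(2k)}-z_c\sigma_b^{(2k)}\big),
\end{equation}
where $\theta_k$ is viewed as a diagonal matrix on $B_k$. The four terms carry different strings on the qubits $2k-1,2k$, so they are orthogonal.

Write $I_j^k=\sum_{a=1}^3\Inf_j(\pi_k(\sigma_a))$, and let $k<N$. If $j\in A_l$ with $l>k$, then $\partial_j$ kills the second term of (\ref{step}) and acts only on the $z$'s in the others. Hence
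$$I_j^k=\E\big(\cos^4\theta_k+2\sin^2\theta_k\cos^2\theta_k\big)\,I_j^{k+1}=(1-p_k)\,I_j^{k+1}.$$
If $j\in\{2k-1,2k\}$, then $\partial_j$ kills the first term, so
$$I_j^k\leq3\,\E\big(\sin^4\theta_k+2\sin^2\theta_k\cos^2\theta_k\big)\leq6\,\E\sin^2\theta_k\leq Cp_k\leq Cp_k\,\eps_j/\mu_k.$$
If $j\in B_k$, we use (\ref{diag}) and the fact that $\theta\mapsto\cos\theta\,\gamma_1+\sin\theta\,\gamma_2$ is $1$-Lipschitz for the operator norm:
$$I_j^k\leq3\,\E|\theta_k(x)-\theta_k(x^j)|^2\leq Cp_k\,\eps_j/\mu_k.$$
Finally $I_{2N}^N=3=3p_N\eps_{2N}/\mu_N$. With (\ref{surv}), we conclude that for $j\in A_l$
$$\Inf_j(f)\leq I_j^1\leq R_l\,I_j^l\leq C\,R_l\,p_l\,\eps_j/\mu_l=C\eps_j.$$
The qubits outside the sets $A_l$ have no influence.
\end{pf}

\mk

Part (i) rests on a Kahn-Kalai-Linial inequality that allows an exceptional set of qubits.

\begin{prop}\label{kkl}
Let $f$ be a quantum Boolean function and $0<\delta<1$. If $A$ is a set of qubits with $\Inf_j(f)\leq\delta$ for all $j\in A$, then
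$$\Var(f)\leq\sum_{j\notin A}\Inf_j(f)+\frac C{\log(1/\delta)}\sum_{j\in A}\Inf_j(f).$$
\end{prop}

We use the semigroup method of \cite{CL,RWZ}. The additional difficulty is the one exploited above: a derivative of $f$ may be tangent to a sphere of symmetries, in which case it anticommutes with $f$. We will see that elements of low degree almost commute with $f$, so that they hardly detect such directions.

Fix $A$, and let $\mathcal M_A$ be the algebra generated by its qubits. Put $L=\sum_{j\in A}\partial_j$ and $P_t=e^{-tL}$. The degree of a string is its eigenvalue for $L$, and $Q_M$ is the projection onto the strings of degree at most $M$. The hypercontractive inequality of \cite[Theorem 8.4]{MO} implies that
\begin{equation}\label{hyper}
\|g\|_4\leq3^{D/2}\|g\|_2\qquad\text{for $g=g^*\in\mathcal M_A$ of degree at most $D$.}
\end{equation}
For $\alpha=(j,a)\in A\times\{1,2,3\}$, write $\sigma_\alpha=\sigma_a^{(j)}$ and
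$$\Delta_\alpha y=\tfrac12\,(y-\sigma_\alpha y\sigma_\alpha).$$
This is the projection onto the strings that anticommute with $\sigma_\alpha$. It is a contraction on every $L_p$, and $\sum_a\Delta_{(j,a)}=2\partial_j$.

We need a gradient estimate, a variant of one in \cite{RWZ}:
\begin{equation}\label{grad}
\sum_\alpha(\Delta_\alpha P_ty)^2\leq\frac3t\qquad\text{for $y=y^*$, $\|y\|_\infty\leq1$ and $t>0$.}
\end{equation}
To check it, write $P_t=T_1T_2T_3$ with $T_a=\exp(-\frac t2\sum_{j\in A}\Delta_{(j,a)})$. Each $T_a$ is a real Schur multiplier in an eigenbasis of the $\sigma_a^{(j)}$, and it has an explicit dilation. Let $\xi_j$ be independent random signs, $\cos\vartheta=e^{-t/2}$ and $U=\prod_{j\in A}\exp(i\xi_j\vartheta\sigma_a^{(j)}/2)$. One verifies on strings that
$$T_ay=\E\,(UyU^*),\qquad \E\,(\xi_j\,UyU^*)=i\tan\vartheta\;\sigma_a^{(j)}\Delta_{(j,a)}T_ay.$$
In particular $T_a$ is a contraction for the operator norm, and Bessel's inequality gives $(e^t-1)\sum_j(\Delta_{(j,a)}T_ay)^2\leq\|y\|_\infty^2$. Apply this to the image of $y$ by the two other factors and sum over $a$ to get (\ref{grad}).

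\begin{lem}\label{comm}
Let $\|f\|_\infty\leq1$ and $\Inf_j(f)\leq\delta$ for $j\in A$. Let $1\leq D\leq M$ be integers, and let $g=g^*\in\mathcal M_A$ have degree at most $D$. Then
$$\|Q_M(fg-gf)\|_2\leq\delta^{1/4}\,(107M/D)^{D/2}\,\|g\|_2.$$
\end{lem}

\begin{pf}
For $T\subset A$ and $a\in\{1,2,3\}^T$, put $\partial_T=\prod_{j\in T}\partial_j$ and $\Delta_{T,a}=\prod_{j\in T}\Delta_{(j,a_j)}$. Let $\Pi_{T,a}$ be the projection onto the strings whose $j$-th letter is $\sigma_{a_j}$ for all $j\in T$. Exchanging two strings produces the sign $\prod_j(1-2\chi_j)$, where $\chi_j$ is $1$ if their $j$-th letters anticommute and $0$ otherwise. Expanding this product gives
$$gf-fg=\sum_{T\subset A,\ 1\leq|T|\leq D}(-2)^{|T|}\,V_T,\qquad V_T=\sum_{a\in\{1,2,3\}^T}(\Delta_{T,a}f)(\Pi_{T,a}g).$$
The product of two anticommuting Pauli matrices has trace $0$, so $V_T=\partial_TV_T$.

For $T\neq\emptyset$, we have $\|\Delta_{T,a}f\|_\infty\leq1$ and $\|\Delta_{T,a}f\|_2^2\leq\delta$, hence $\|\Delta_{T,a}f\|_4\leq\delta^{1/4}$. By H\"older's inequality and (\ref{hyper}),
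$$\|V_T\|_2\leq\delta^{1/4}\,3^{D/2}\sum_a\|\Pi_{T,a}g\|_2\leq\delta^{1/4}\,3^{D/2}\,3^{|T|/2}\,\|\partial_Tg\|_2.$$
Take $y=Q_My$ with $\|y\|_2=1$. Then $\sum_{|T|=r}\|\partial_Ty\|_2^2\leq\binom Mr$ and $\sum_{|T|=r}\|\partial_Tg\|_2^2\leq\binom Dr\|g\|_2^2$. Since $\la y,V_T\ra=\la\partial_Ty,V_T\ra$, the Cauchy-Schwarz inequality gives
\begin{eqnarray*}
|\la y,gf-fg\ra|&\leq&\delta^{1/4}\,3^{D/2}\,\|g\|_2\sum_{r=1}^D12^{r/2}\binom Dr^{1/2}\binom Mr^{1/2}\\
&\leq&\delta^{1/4}\,3^{D/2}\,13^{D/2}\,(eM/D)^{D/2}\,\|g\|_2,
\end{eqnarray*}
where we used $\sum_{r\leq D}\binom Mr\leq(eM/D)^D$. It remains to note that $39e<107$.
\end{pf}

\begin{pf}[of Proposition \ref{kkl}]
Put $K=\sum_{j\in A}\Inf_j(f)$ and $\Lambda=\log(1/\delta)$. Let $u$ be the conditional expectation of $f$ onto $\mathcal M_A$. We have $\Var(f)=\|f-u\|_2^2+\Var(u)$ and $\|f-u\|_2^2\leq\sum_{j\notin A}\Inf_j(f)$. So we must show that $\Var(u)\leq CK/\Lambda$. Let $\varphi(t)=\la u,LP_tu\ra$. Then
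\begin{equation}\label{phi}
\Var(u)=\int_0^\infty\varphi(t)\,dt,\qquad\varphi(t)\leq Ke^{-t},\qquad\int_1^\infty\varphi(t)\,dt\leq\varphi(1).
\end{equation}

Fix $t>0$ and integers $1\leq D\leq M$. Set $h_\alpha=\Delta_\alpha f$ and $g_\alpha=\Delta_\alpha P_tu$. These elements are self-adjoint, $\|h_\alpha\|_\infty\leq1$, $\|h_\alpha\|_2^2\leq\delta$ and
$$\sum_\alpha\|h_\alpha\|_2^2=2K,\qquad\sum_\alpha\tau(h_\alpha g_\alpha)=2\varphi(t).$$
Write $g_\alpha=g_\alpha'+g_\alpha''$ with $g_\alpha'=Q_Dg_\alpha$. As $g_\alpha$ is the conditional expectation of $P_th_\alpha$, we have $\|g'_\alpha\|_2\leq\|h_\alpha\|_2$ and $\|g''_\alpha\|_2\leq e^{-tD}\|h_\alpha\|_2$.

Both $f$ and $f-2h_\alpha=\sigma_\alpha f\sigma_\alpha$ are symmetries, so $fh_\alpha+h_\alpha f=2h_\alpha^2$. It follows that
$$\tau(h_\alpha g_\alpha')=\tau(fh_\alpha^2g_\alpha')+\tfrac12\,\tau\big(h_\alpha f\,[f,g_\alpha']\big).$$
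By (\ref{hyper}), the first term has modulus at most
$$\|h_\alpha^2\|_{4/3}\,\|g'_\alpha\|_4\leq\|h_\alpha\|_2^{3/2}\;3^{D/2}\|h_\alpha\|_2\leq\delta^{1/4}\,3^{D/2}\,\|h_\alpha\|_2^2.$$
For the second one, we use
$$\|[f,g_\alpha']\|_2\leq\|Q_M[f,g'_\alpha]\|_2+\|(\Id-Q_M)[f,g_\alpha]\|_2+2\|g''_\alpha\|_2.$$
Lemma \ref{comm} bounds the first summand, and only the middle one is left. From the rules
$$\Delta_\beta(yz)=(\Delta_\beta y)\,z+\sigma_\beta y\sigma_\beta\,(\Delta_\beta z)=y\,(\Delta_\beta z)+(\Delta_\beta y)\,\sigma_\beta z\sigma_\beta,$$
we get $\|\Delta_\beta[f,g_\alpha]\|_2\leq2\|h_\beta g_\alpha\|_2+2\|\Delta_\beta g_\alpha\|_2$. By (\ref{grad}), and since $se^{-2ts}\leq1/(2et)$,
$$\sum_{\alpha,\beta}\|h_\beta g_\alpha\|_2^2\leq\frac{6K}t,\qquad\sum_{\alpha,\beta}\|\Delta_\beta g_\alpha\|_2^2=2\sum_\alpha\la g_\alpha,Lg_\alpha\ra\leq\frac Kt.$$
As $\|(\Id-Q_M)y\|_2^2\leq\frac1{2M}\sum_\beta\|\Delta_\beta y\|_2^2$ for every $y$, we obtain
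$$\sum_\alpha\|(\Id-Q_M)[f,g_\alpha]\|_2^2\leq\frac{28K}{Mt}.$$
Summing all these estimates over $\alpha$, with the Cauchy-Schwarz inequality for the last one, leads to
\begin{equation}\label{three}
\varphi(t)\leq2K\Big(e^{-tD}+\delta^{1/4}(107M/D)^{D/2}+(Mt)^{-1/2}\Big).
\end{equation}

Fix a constant $r_0\geq1$ such that $\log(214r^4)\leq\sqrt r/8$ for all $r\geq r_0$. If $\Lambda\leq r_0$, then $\Var(u)\leq K\leq r_0K/\Lambda$ and we are done. Otherwise, let $r_0/\Lambda\leq t\leq1$ and choose
$$r=\Lambda t,\qquad D=\lceil\sqrt r/t\rceil,\qquad M=\lceil r^4\rceil D.$$
Then $D\leq2\Lambda/\sqrt r$ and $M/D\leq2r^4$, so $(107M/D)^{D/2}\leq e^{\Lambda/8}$. Since $r\leq\Lambda$, (\ref{three}) becomes
$$\varphi(t)\leq2K\big(e^{-\sqrt r}+e^{-r/8}+r^{-2}\big)\leq\frac{CK}{(\Lambda t)^2}.$$
Together with (\ref{phi}), this gives
$$\Var(u)\leq\frac{r_0K}\Lambda+\int_{r_0/\Lambda}^1\frac{CK}{(\Lambda t)^2}\,dt+\frac{CK}{\Lambda^2}\leq\frac{CK}\Lambda.$$
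\end{pf}

\begin{pf}[of Theorem \ref{main} (i)]
Order the qubits by nonincreasing influence and fix $N$. We bound $\Var(f)$ by a multiple of the corresponding term in the definition of $\Phi$. For $N\leq1$, use $\Var(f)\leq\sum_j\Inf_j(f)$. If $\sum_{j\leq N}\Inf_j(f)\geq1$, use $\Var(f)\leq1$. In the remaining case, $N\geq 2$ and $\Inf_j(f)\leq1/N$ for $j>N$. Proposition \ref{kkl} then applies with $A=\{j>N\}$ and $\delta=1/N$, and $\log(N+2)\leq2\log N$.
\end{pf}

We can now say by how much (\ref{tal}) fails. Write $\mathcal T(f)$ for the sum on its right-hand side.

\begin{cor}\label{sqrt}
For $n\geq2$, every quantum Boolean function $f$ on $n$ qubits satisfies
$$\Var(f)\leq C\sqrt{\log n}\;\mathcal T(f).$$
Conversely, there is a balanced one with $\mathcal T(f)\leq C/\sqrt{\log n}$.
\end{cor}

\begin{pf}
Let $V=\Var(f)>0$ and $\Lambda=\log(2en/V)$. The qubits with influence less than $V/2n$ have total influence at most $V/2$. All the others satisfy $\log(e/\Inf_j(f))\leq\Lambda$. Proposition \ref{kkl}, with $A=\{j: V/2n\leq\Inf_j(f)\leq\delta\}$, gives
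$$\frac V2\leq\sum_{j:\,\Inf_j(f)>\delta}\Inf_j(f)+\frac{C\Lambda}{\log(1/\delta)}\,\mathcal T(f).$$
If $V\geq n^{-2}$, then $\Lambda\leq C\log n$. The first sum is at most $\log(e/\delta)\,\mathcal T(f)$, and we take $\log(1/\delta)=\sqrt\Lambda$. If $V<n^{-2}$, then $\Lambda\leq C\log(1/V)$. We take $\delta=V$, so that the first sum is empty and $V\leq C\,\mathcal T(f)$.

For the converse, we may assume that $n$ is large. Let $N=\lceil e^{\sqrt{\log n}}\,\rceil$ and
$$\eps_j=\frac1N\quad(j\leq N),\qquad\eps_j=\frac{2\log(N+2)}n\quad(j>N).$$
This sequence is nonincreasing, $\sum_{j\leq N}\eps_j=1$ and $\sum_{j>N}\eps_j\geq\log(N+2)$. Hence $\Phi(\eps)\geq1$. As $t/\log(e/t)$ is increasing on $(0,1]$, the function given by Theorem \ref{main} (ii) satisfies
$$\mathcal T(f)\leq\frac C{\log N}+\frac{C\log N}{\log n}\leq\frac C{\sqrt{\log n}}.$$
\end{pf}

For a fixed $f$, the $L_p$-influences $\|\partial_jf\|_p^p$ are continuous in $p$. So the constant in the inequality of \cite{RWZ} has to tend to infinity as $p\to2$, even when it is restricted to balanced quantum Boolean functions.

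Theorem \ref{main} (ii) only concerns balanced functions. We have not determined which sequences dominate the influences of a quantum Boolean function with a prescribed small variance.

\end{document}
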